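\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\halg}{h_{\mathrm{alg}}}

\title{The entropy of indeterminate points in birational maps of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the varieties to which a birational map $f$ of $\PP^d$ sends its indeterminate points. Wakimoto proposed to read an entropy from the growth of their degrees and left its relation to integrability open. We establish this relation in every dimension, without assuming singularity confinement or algebraic stability. We show that (1) the entropy of the indeterminate set exists and equals the algebraic entropy of a canonical factor of $f^{-1}$, (2) a single wandering hypersurface has zero entropy if and only if its canonical factor has zero algebraic entropy, and (3) if $f$ preserves no fibration, all but finitely many wandering orbits of hypersurfaces give the algebraic entropy of $f^{-1}$ exactly. Finally, we evaluate the entropy for Wakimoto's deformed M\"obius map.
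\end{abstract}

\section{Introduction}

Indeterminate points, where a birational map takes the value $0/0$, underlie the singularity confinement test \cite{GRP}. They also cause the cancellations which determine the algebraic entropy $\halg(f)=\lim n^{-1}\log\deg f^n$ \cite{HV,BV}. Wakimoto \cite{W} resolved such points for three integrable maps, of dimensions 2, 3 and 6, and followed their images. For a deformation of the first map, the images were observed to have increasing degrees. This led to the proposal of an entropy built from $\deg f^n(\Lambda)$, where $\Lambda$ is the indeterminate set. Its existence and its meaning for integrability were left open. The formula suggested in \cite{W} is $\lim \deg f^n(\Lambda)/n$. We insert a logarithm, as in $\halg$, since otherwise any superlinear growth gives $\infty$.

In the plane, the relation between singularities and degrees is governed by the theory of Diller and Favre \cite{DF}. In higher dimension, degrees have been computed from singularities by regularization \cite{BK} and by Halburd's counting method \cite{Hal,RGWM}. Takenawa \cite{T} recently formulated that method in any dimension. It yields closed linear recurrences under finite-type assumptions, but such recurrences cannot exist in general \cite{BDJK}. For arbitrary maps, \cite{CC,LU} determine the growth of the \emph{number} of contracted hypersurfaces, and \cite{Can,BMT} derive a first integral from infinitely many \emph{invariant} hypersurfaces. Lower bounds for growth along orbits are known under cohomological hyperbolicity \cite{MW}; see also \cite{X}. We know of no earlier lower bound, in terms of algebraic entropy, for the degrees of the images of a given hypersurface under an arbitrary birational map in dimension $d\ge3$.

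A \emph{factor} of $f$ is the map $g$ induced on the base of an invariant fibration. We call $f$ \emph{primitive} if its only factors are itself and a point. We attach a canonical factor $g_\Lambda$ to $\Lambda$, and a factor $g_H$ of positive dimension to each hypersurface $H$ whose late images are distinct hypersurfaces. Put $h(H)=\limsup n^{-1}\log\deg f^n(H)$ and $\log^+t=\log\max(1,t)$. We prove the following.
\begin{enumerate}
\item The limit $\lim n^{-1}\log^+\deg f^n(\Lambda)$ exists and equals $\halg(g_\Lambda^{-1})$.
\item $h(H)=0$ if and only if $\halg(g_H)=0$.
\item If $f$ is primitive and $h=\halg(f^{-1})$, then
\[
\sum_{h(H)<h}\frac{h}{h(H)}\le (d-1)\,b .
\]
The sum runs over orbits of such hypersurfaces, and $b$ is the number of non-confined singularities of $f^{-1}$.
\end{enumerate}

Our use of logarithmic forms comes from the Darboux--Jouanolou argument \cite{J,G} and from the Mason--Stothers theorem \cite{M}. The proofs of (2) and (3) follow the classical scheme of Diophantine approximation, in which an auxiliary function is compared with a Liouville inequality. Following divisorial valuations through singularities is standard \cite{CC,T}.

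We develop the method in Section 2. In Section 3 we prove the three statements and treat examples.

\section{Our method}

The idea is visible in one variable. For $u_0=x$ and $u_1=1-x$ we have
\[
\frac{du_1}{u_1}=\phi\,\frac{du_0}{u_0},\qquad \phi=\frac{x}{x-1}.
\]
Substitute any nonconstant rational function for $x$. Both forms still have simple poles, so the degree of $\phi$ is bounded by the number of \emph{distinct} zeros and poles of $u_0$ and $u_1$. Multiplicities play no role. We build such a function $\phi$ from the orbit of a hypersurface. This frees us from the multiplicities in singularity patterns, which are not controlled in general.

\subsection{Orbits through indeterminate points}

Let $f$ be a birational self-map of $\PP^d$ over $\CC$, with $d\ge2$. Put
\[
K=\CC(\PP^d),\qquad \sigma\phi=\phi\circ f^{-1},\qquad D=\max(\deg f,\deg f^{-1}).
\]
The degree of $\phi\in K$ is the common degree of its coprime homogeneous numerator and denominator, so $\deg\sigma\phi\le D\deg\phi$. Hypersurfaces are irreducible. The letter $C$ denotes positive constants which do not depend on $n$ or on the varying auxiliary parameters.

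By a \emph{divisor} we mean the order of vanishing $v$ along a hypersurface of some smooth projective variety birational to $\PP^d$. The map $f$ permutes divisors by the rule $(fv)(\sigma\phi)=v(\phi)$. We call $v$ \emph{visible} if it is a hypersurface of $\PP^d$, and write $\deg v$ for its degree. Otherwise $v$ is \emph{hidden} and $\deg v=0$. We have
\begin{align}
\deg f^nv&\le\deg\sigma^n\phi &&\text{if } v(\phi)\neq0,\label{eq:upper}\\
D^{-1}\deg v\le\deg fv&\le D\deg v &&\text{if $v$ and $fv$ are visible}.\label{eq:step}
\end{align}

Let $\Lambda$ be the set of hidden $v$ such that $fv$ is visible. These divisors lie over the indeterminate points of $f$. Their images are the hypersurfaces contracted by $f^{-1}$, that is, the components of its homogeneous Jacobian determinant. Thus $\Lambda$ is finite, and $f(\Lambda)$ is the value of $0/0$ obtained by blowing up. Put
\[
a_n=\deg f^n(\Lambda)=\sum_{v\in\Lambda}\deg f^nv,\qquad r_n=\sum_{v\text{ hidden}}\deg f^nv .
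\]
The number $r_n$ is the degree of the radical of the Jacobian determinant of $f^{-n}$. A hidden divisor which becomes visible passes through $\Lambda$, so
\begin{equation}\label{eq:ar}
a_n\le r_n\le a_1+\dots+a_n .
\end{equation}

Since $f$ and $f^{-1}$ contract finitely many hypersurfaces, an infinite orbit changes between hidden and visible only finitely often. We say that $v$, or its orbit, \emph{wanders} if the orbit is infinite and $f^nv$ is visible for all large $n$. Its entropy is then
\[
h(v)=\limsup_{n\to\infty}\frac1n\log\deg f^nv ,
\]
which depends only on the orbit. If $v$ does not wander, $\deg f^nv$ is bounded for $n\ge0$.

A wandering orbit is \emph{non-confined} if it has a first visible member. These orbits are the non-confined singularities of $f^{-1}$. Their first visible members $G_1,\dots,G_b$ belong to $f(\Lambda)$, so $b\le\#\Lambda$.

\begin{lemma}\label{lem:hidden}
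There are a finite set $B$ of divisors and a constant $C$ such that, for every set $V$ of hidden divisors disjoint from $B$ and every $n\ge0$,
\[
\sum_{v\in V}\deg f^nv\le C+\sum_{i=1}^b\ \sum_{\substack{1\le k\le n\\ f^{-k}G_i\in V}}\deg f^{n-k}G_i .
\]
\end{lemma}

\begin{proof}
Only the finitely many orbits meeting $\Lambda$ contribute. An orbit with finitely many visible members contributes at most the sum of their degrees. In the other orbits, consider the hidden members which precede some visible member. Apart from the divisors $f^{-k}G_i$ with $k\ge1$, there are finitely many of them. Let $B$ be this finite set.
\end{proof}

\subsection{Factors}

We identify a factor with its function field. Thus a \emph{factor} is a field $L$ with $\CC\subset L\subset K$ which is algebraically closed in $K$ and satisfies $\sigma L=L$. It gives a dominant map $\pi:\PP^d\dashrightarrow Y$ with $\CC(Y)=L$, and a birational self-map $g$ of $Y$ with $\pi f=g\pi$. The map $f$ is primitive if its only factors are $\CC$ and $K$.

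The next lemma is our Liouville inequality.

\begin{lemma}\label{lem:liouville}
Let $\phi_1,\dots,\phi_q\in K$ be algebraically independent and of degree at most $\Delta$. If $\psi\in K$ is algebraic over $\CC(\phi_1,\dots,\phi_q)$, then for all $n$
\[
\deg\sigma^n\psi\le q\,\Delta^{q-1}\deg\psi\cdot\max_i\deg\sigma^n\phi_i .
\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is not constant. Let $P(\phi_1,\dots,\phi_q,\psi)=0$ be the irreducible relation, and let $p_i$ be the degree of $P$ in the $i$-th variable. Suppose $p_i>0$, and give general values to $\psi$ and to the $\phi_j$ with $j\ne i$. Then $P=0$ has $p_i$ distinct solutions for $\phi_i$. They are all attained on the open set where our functions are regular, because the image of that set contains a dense open subset of $\{P=0\}$. Hence the intersection of the $q$ level sets has at least $p_i$ irreducible components. B\'ezout's inequality gives $p_i\le\Delta^{q-1}\deg\psi$.

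Now apply $\sigma^n$ to the relation and clear the denominators of the $\sigma^n\phi_i$. We obtain a nontrivial equation for $\sigma^n\psi$ whose coefficients are forms of degree $\sum_ip_i\deg\sigma^n\phi_i$. The denominator of $\sigma^n\psi$ divides the leading coefficient.
\end{proof}

For a factor $L$ with transcendence basis $y_1,\dots,y_q$, put
\[
\delta_n(L)=\max_j\deg\sigma^ny_j ,
\]
and put $\delta_n(\CC)=1$. By Lemma \ref{lem:liouville}, $\deg\sigma^n\psi\le C_\psi\delta_n(L)$ for every $\psi\in L$. So a change of basis alters $\delta_n$ by a bounded factor. Taking $\psi=\sigma^my_j$ in the lemma gives $\delta_{m+n}\le C\delta_m\delta_n$. Therefore
\[
h(L)=\lim_{n\to\infty}\frac1n\log\delta_n(L)
\]
exists.

The number $h(L)$ is $\halg(g^{-1})$. Indeed, $\delta_n(L)$ is comparable to the degree of $g^{-n}$ in a projective embedding of $Y$. To see this, restrict to a very general $q$-plane in $\PP^d$. On a resolution of this plane the hyperplane classes of $\PP^d$ and of $Y$ are both nef and big, and such classes define comparable degrees \cite{Dang}. In particular $\delta_n(K)$ is comparable to $\deg f^{-n}$. Recall also that $\halg(g)$ and $\halg(g^{-1})$ vanish together, and that they are equal on surfaces.

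A divisor $v$ is \emph{vertical} for $L$ if $v(\phi)\ne0$ for some $\phi\in L^*$. This depends only on the orbit of $v$. By \eqref{eq:upper},
\begin{equation}\label{eq:vertical}
\deg f^nv\le C\delta_n(L)\qquad\text{if $v$ is vertical for $L$.}
\end{equation}

For a finite nonempty set $\Sigma$ of hypersurfaces of $\PP^d$, let $U(\Sigma)\subset K^*/\CC^*$ be the group of functions with all zeros and poles in $\Sigma$. It is free of rank $\#\Sigma-1$. Let $U_L(\Sigma)$ be the subgroup of those which lie in $L$.

\begin{lemma}\label{lem:factor}
(i) For each factor $L$ there is an integer $e(L)$ with the following property. If all members of $\Sigma$ are vertical for $L$, then $U_L(\Sigma)$ has corank at most $e(L)$ in $U(\Sigma)$.

(ii) For each wandering divisor $v$ there is a smallest factor $L_v$ for which $v$ is vertical. It depends only on the orbit of $v$, and $L_v\neq\CC$.
\end{lemma}

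\begin{proof}
(i) Take a birational morphism $X\to\PP^d$, with $X$ smooth and projective, on which $\pi$ becomes a morphism. Let $e(L)$ be the number of its exceptional prime divisors. Suppose that $u\in U(\Sigma)$ has order zero along all of them. Then $u$ has neither zeros nor poles on the generic fibre of $X\to Y$, which is a normal projective variety over $L$. So $u$ is algebraic over $L$, and $u\in L$.

(ii) The divisor $v$ is vertical for $K$. Suppose it is vertical for $L$ and for $L'$. Let $\Sigma$ consist of $e(L)+e(L')+2$ visible members of its orbit. By (i), $U(\Sigma)$ contains a nonconstant function of the factor $L\cap L'$. Hence $v$ is vertical for $L\cap L'$. It follows that a factor of least transcendence degree for which $v$ is vertical is contained in all the others. No divisor is vertical for $\CC$.
\end{proof}

\subsection{The basic inequality}

For a subgroup $U\subset U(\Sigma)$, put
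\[
N_n(U)=\sum_v\deg f^nv ,
\]
where $v$ runs over all divisors, hidden or visible, with $v(u)\ne0$ for some $u\in U$. This is the degree of the reduced union of the zeros and poles in $\PP^d$ of the functions in $\sigma^nU$.

\begin{proposition}\label{prop:basic}
Let $L$ be a factor of transcendence degree $q$. Let $\Sigma$ consist of wandering hypersurfaces $H$ with $L_H=L$, and let $U\subset U_L(\Sigma)$ be a subgroup of rank at least $d+1$. Then
\[
\delta_n(L)\le C\,N_0(U)^{q-1}N_n(U)\qquad(n\ge0),
\]
where $C$ does not depend on $\Sigma$, $U$ or $n$.
\end{proposition}

\begin{proof}
\emph{The auxiliary function.} An element of $U$ is determined by its orders along $\Sigma$. By Gaussian elimination there are $u_0,\dots,u_d\in U$ and $Z_0,\dots,Z_d\in\Sigma$ such that $u_j$ has nonzero order along $Z_i$ exactly when $i=j$. Put $\eta_j=du_j/u_j$. The rational $1$-forms have dimension $d$ over $K$. So there is a least $s$, with $1\le s\le d$, for which
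\[
\eta_s=\sum_{j<s}\phi_j\eta_j,\qquad\phi_j\in K,
\]
and then $\eta_0,\dots,\eta_{s-1}$ are independent over $K$. The $\phi_j$ lie in $L$, because $\Omega_{L/\CC}\otimes_LK\to\Omega_{K/\CC}$ is injective in characteristic zero. Along $Z_s$ the form $\eta_s$ has a pole, while $\eta_0,\dots,\eta_{s-1}$ are regular. Hence some coefficient $\phi=\phi_i$ has a pole along $Z_s$.

\emph{Its degree.} Put $\omega=\eta_0\wedge\dots\wedge\eta_{s-1}\ne0$, and let $\omega'$ be the same product with $\eta_i$ replaced by $\eta_s$. Then $\sigma^n\omega'=\sigma^n\phi\cdot\sigma^n\omega$. Let $F_1,\dots,F_t$ be the irreducible equations of the zeros and poles of $\sigma^nU$. Their product $F$ has degree $N_n(U)$. On $\CC^{d+1}$, each $\sigma^n\eta_j$ is a constant linear combination of the $dF_k/F_k$. A wedge product of these forms vanishes if an index is repeated. Therefore $F\sigma^n\omega$ and $F\sigma^n\omega'$ have homogeneous polynomial coefficients of degree $N_n(U)-s$. The function $\sigma^n\phi$ is a ratio of two such coefficients, so
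\begin{equation}\label{eq:abc}
\deg\sigma^n\phi\le N_n(U).
\end{equation}

\emph{Its iterates.} Let $p$ be the least integer such that $\sigma^p\phi$ is algebraic over $\CC(\phi,\dots,\sigma^{p-1}\phi)$, and let $L'\subset L$ be the algebraic closure of this field in $K$. Then $\sigma L'\subset L'$. Both fields are algebraically closed in $K$ and have transcendence degree $p$, so they are equal. Thus $L'$ is a factor, and $Z_s$ is vertical for it. Since $L=L_{Z_s}$ is the smallest such factor, $L'=L$ and $p=q$.

Hence $\phi,\sigma\phi,\dots,\sigma^{q-1}\phi$ is a transcendence basis of $L$. By \eqref{eq:abc}, its members have degree at most $D^{q-1}N_0(U)$, and their images under $\sigma^n$ have degree at most $D^{q-1}N_n(U)$. Apply Lemma \ref{lem:liouville} to this basis and $\psi=y_j$.
\end{proof}

\section{Indeterminate points in birational maps}

\subsection{The whole indeterminate set}

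Let $L_\Lambda$ be the algebraic closure in $K$ of the field generated by the $L_v$, for all wandering $v\in\Lambda$. It is a factor, and it is $\CC$ if no member of $\Lambda$ wanders.

\begin{theorem}\label{thm:total}
For every birational map $f$ of $\PP^d$,
\[
\lim_{n\to\infty}\frac1n\log^+\deg f^n(\Lambda)=\lim_{n\to\infty}\frac1n\log^+r_n=h(L_\Lambda).
\]
If $f$ is primitive and some member of $\Lambda$ wanders, these limits equal $\halg(f^{-1})$. In that case, for large $n$,
\[
C^{-1}\deg f^{-n}\le r_n\le(d+1)\deg f^{-n}.
\]
\end{theorem}

\begin{proof}
Write $\delta_n=\delta_n(L_\Lambda)$ and $h=h(L_\Lambda)$. The wandering members of $\Lambda$ are vertical for $L_\Lambda$, and the others have bounded degrees. So \eqref{eq:vertical} gives $a_n\le C\delta_n$.

Let $v\in\Lambda$ wander. Fix a set $\Sigma$ of $e(L_v)+d+2$ visible divisors $f^kv$ with $k>0$. By Lemma \ref{lem:factor}, $U=U_{L_v}(\Sigma)$ has rank at least $d+1$. For large $n$, \eqref{eq:step} gives
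\[
\deg f^{n+k}v\le D^k\deg f^nv\le D^kr_n .
\]
The hidden divisors contribute at most $r_n$ to $N_n(U)$. Hence $N_n(U)\le Cr_n$, and Proposition \ref{prop:basic} gives $\delta_n(L_v)\le Cr_n$. A transcendence basis of $L_\Lambda$ can be drawn from the fields $L_v$. Together with \eqref{eq:ar}, this yields
\begin{equation}\label{eq:sandwich}
C^{-1}\delta_n\le 1+r_n\le C(\delta_0+\dots+\delta_n).
\end{equation}
This proves the assertion on the limit for $r_n$, and also for $a_n$ when $h=0$.

Suppose $h>0$. Let $a'_n$ be the part of $a_n$ coming from wandering divisors, so that $a_n=a'_n+O(1)$. Choose $k_n\in[1,n]$ which maximizes $a'_k$ on this range. By \eqref{eq:ar} and \eqref{eq:sandwich}, $a'_{k_n}\ge e^{hn-o(n)}$. Since $a'_k\le C\delta_k=e^{hk+o(k)}$, we must have $k_n/n\to1$. Now \eqref{eq:step} gives
\[
a'_n\ge D^{k_n-n}a'_{k_n}\ge e^{hn-o(n)},
\]
which proves the assertion for $a_n$.

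In the primitive case with a wandering member, $L_\Lambda=K$. The lower bound for $r_n$ is \eqref{eq:sandwich}. The upper bound holds because the Jacobian determinant of $f^{-n}$ has degree $(d+1)(\deg f^{-n}-1)$.
\end{proof}

The last inequality says that, for such maps, the factors of the Jacobian of $f^{-n}$ have bounded multiplicity on average.

Neither hypothesis of the second part can be omitted. The H\'enon map $(x,y)\mapsto(y,y^2-x)$ is primitive with algebraic entropy $\log2$, but $r_n=1$. The map
\[
(t,s,x,y)\mapsto(t+1,\ ts,\ y,\ y^2-x)
\]
also has algebraic entropy $\log 2$. Its $n$-th inverse iterate contracts only the wandering hyperplanes $t=1,\dots,t=n$ and possibly the hyperplane at infinity. So $r_n\le n+1$, and the indeterminate points see only the factor $t\mapsto t+1$.

\subsection{A single hypersurface}

In practice one follows a single indeterminate point, as in \cite{W}. The other non-confined singularities may then dominate $N_n(U)$. We suppress them for a long time by imposing linear conditions on $U$. The results below hold for every wandering hypersurface, whether or not it comes from $\Lambda$.

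\begin{theorem}\label{thm:single}
Let $H$ be a wandering hypersurface, and let $q$ be the transcendence degree of $L_H$. Then for all $n\ge0$
\[
C^{-1}\deg f^nH\le\delta_n(L_H)\le C\Bigl(\sum_{0\le k\le(b+1)n+C}\deg f^kH\Bigr)^{q}.
\]
In particular,
\[
\frac{h(L_H)}{q(b+1)}\le h(H)\le h(L_H).
\]
\end{theorem}

\begin{proof}
The first inequality is \eqref{eq:vertical}. For the second, replace $H$ by a late image, so that $f^kH$ is visible for all $k\ge0$. Put $L=L_H$ and $c=1+e(L)+\#B$, with $B$ as in Lemma \ref{lem:hidden}. Given $n$, take
\[
m=bn+c+d,\qquad\Sigma=\{H,fH,\dots,f^mH\}.
\]
Let $U\subset U_L(\Sigma)$ consist of the functions of order zero along $B$ and along all $f^{-k}G_i$ with $1\le k\le n$ and $1\le i\le b$. By Lemma \ref{lem:factor}, its rank is at least $\#\Sigma-c-bn=d+1$. Lemma \ref{lem:hidden} gives
\[
N_0(U)\le\sum_{k=0}^m\deg f^kH,\qquad N_n(U)\le C+\sum_{k=n}^{n+m}\deg f^kH .
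\]
Proposition \ref{prop:basic} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
If a wandering hypersurface $H$ has $h(H)=0$, then $f$ has a factor of dimension $q\geq1$ with zero algebraic entropy for which $H$ is vertical. Moreover $\deg f^nH=O(n^{2(q-1)})$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:single} gives $h(L_H)=0$. By \cite[Theorem 1.1]{Hu}, a dominant rational self-map of a normal projective variety of dimension $q\ge2$ with zero algebraic entropy has degrees $O(n^{2(q-1)})$. For a birational map of a curve the degrees are constant. Now apply \eqref{eq:vertical}.
\end{proof}

\subsection{A defect relation}

We next show that orbits which fail to give the exact entropy are rare. For a factor $L$, let $b_L\le b$ be the number of non-confined orbits which are vertical for $L$ and have entropy $h(L)$.

\begin{theorem}\label{thm:defect}
Let $L\neq\CC$ be a factor of transcendence degree $q$. Then
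\[
\sum_O\frac{h(L)}{h(O)}\le(q-1)\,b_L ,
\]
where $O$ runs over the wandering orbits with $L_O=L$ and $h(O)<h(L)$.
\end{theorem}

The denominators are positive by Theorem \ref{thm:single}.

\begin{proof}
Put $h=h(L)$. Take finitely many distinct orbits $O_1,\dots,O_l$ of this kind, with $l\ge1$. Choose $H_j\in O_j$ such that $f^kH_j$ is visible for all $k\ge0$. Choose $\mu_j$ with $h(O_j)<\mu_j<h$, so that $\deg f^kH_j\le Ce^{\mu_jk}$, and put $\beta=\sum_j1/\mu_j$.

By \eqref{eq:vertical}, the vertical $G_i$ have entropy at most $h$. Call those with entropy $h$ \emph{fast}; there are $b_L$ of them. Fix $\mu<h$ which exceeds all $\mu_j$ and the entropies of the remaining vertical $G_i$. Fix also an integer $R>q/(h-\mu)$ and a number $\varepsilon>0$.

Let $\tau$ be a large integer and put
\[
\Sigma=\{f^kH_j:\ 1\le j\le l,\ 0\le k\le\tau/\mu_j\}.
\]
Then $\#\Sigma\ge\beta\tau$. Suppose first that $b_L>0$. With $c=1+e(L)+\#B$, put
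\[
M=\bigl\lfloor(\beta\tau-c-d-1)/b_L\bigr\rfloor .
\]
Let $U\subset U_L(\Sigma)$ consist of the functions of order zero along $B$ and along $f^{-k}G_i$ for all fast $G_i$ and $1\le k\le M$. Its rank is at least $\beta\tau-c-b_LM\ge d+1$.

Since $U$ consists of functions in $L$, only vertical divisors contribute to $N_n(U)$. The members of $\Sigma$ contribute at most $Ce^{\tau+\mu n}$. In Lemma \ref{lem:hidden}, a vertical $G_i$ which is not fast contributes at most $Ce^{\mu n}$. A fast one contributes at most $\sum_{0\le k<n-M}\deg f^kG_i$. Therefore
\begin{equation}\label{eq:Nn}
N_0(U)\le Ce^{\tau},\qquad N_n(U)\le Ce^{\tau+\mu n}+C_\varepsilon e^{(h+\varepsilon)(n-M)} .
\end{equation}
Apply Proposition \ref{prop:basic} with $n=R\tau$. Taking logarithms, dividing by $\tau$ and letting $\tau\to\infty$, we get
\[
hR\le q-1+\max\bigl\{1+\mu R,\ (h+\varepsilon)(R-\beta/b_L)\bigr\}.
\]
By the choice of $R$ we have $hR>q+\mu R$, so the maximum is the second term. Letting $\varepsilon\to0$ gives $h\beta\le(q-1)b_L$. Now let each $\mu_j$ decrease to $h(O_j)$.

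If $b_L=0$, impose only the conditions along $B$. The last term of \eqref{eq:Nn} is then absent, and we get $hR\le q+\mu R$. This is a contradiction, so the sum in the theorem is empty.
\end{proof}

\begin{corollary}\label{cor:primitive}
Let $f$ be primitive, and put $\kappa=\max\{1,(d-1)b\}$. Every wandering hypersurface $H$ satisfies
\[
\kappa^{-1}\halg(f^{-1})\le h(H)\le\halg(f^{-1}).
\]
The right-hand inequality is an equality outside at most $\kappa-1$ orbits.
\end{corollary}

\begin{proof}
Here $L_H=K$ for every $H$, and each term of the sum in Theorem \ref{thm:defect} exceeds $1$.
\end{proof}

\subsection{The deformed M\"obius map}

The example which motivated the entropy in \cite{W} is
\[
f:(x,y)\mapsto\Bigl(x\frac{1-y}{1-x}+a,\ y\frac{1-x}{1-y}\Bigr).
\]
Blowing up the indeterminate point $(1,1)$ shows that its image is the curve $\Gamma=\{(x-a)y=1\}$. For $a=0$ this curve is contracted to the fixed point $(-1,-1)$, so it does not wander.

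\begin{proposition}
For real $a\ge3$, the curve $\Gamma$ wanders and $h(\Gamma)=\halg(f)$. If moreover $a$ is an integer with an odd prime divisor, then
\[
h(\Gamma)=\log\frac{1+\sqrt5}{2}.
\]
\end{proposition}

\begin{proof}
In $\PP^1\times\PP^1$, for $s\ne0,1,\infty$, the map $f$ is a local isomorphism at $(s,\infty)$ and at $(\infty,s)$, with
\[
f(s,\infty)=(\infty,s-1),\qquad f(\infty,s)=(s+a-1,\infty).
\]
Along the orbit of $(a,\infty)\in\Gamma$ the finite coordinate is always at least $2$. So no forward image of $\Gamma$ is contracted or equal to a line at infinity. Since $f^{-1}\Gamma$ is hidden, the orbit is not periodic. Hence $\Gamma$ wanders.

If $\halg(f)=0$, then $h(\Gamma)=0$ by \eqref{eq:vertical}. Otherwise $f$ is primitive, because a plane birational map preserving a fibration has zero algebraic entropy \cite{DF}. The Jacobian of $f$ is $(1-xy)/((1-x)(1-y))$, and $f$ preserves the line at infinity of $\PP^2$. One finds that $f(\Lambda)$ consists of $\Gamma$, $\{y=-1\}$ and $\{x=a-1\}$. The last curve is not the first visible member of its orbit, since $f^2(1,y)=(a-1,-y)$. Suppose $h(\Gamma)<\halg(f)$. Then only the orbit of $\{y=-1\}$ can be counted in $b_K$, so $b_K\le1$. Theorem \ref{thm:defect} with $q=2$ gives $\halg(f)/h(\Gamma)\le1$, a contradiction.

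Now let an odd prime $p$ divide $a$. Blow up $(\infty,0)\in\PP^1\times\PP^1$, with exceptional curve $E$. On this surface $f$ sends $\{x=1\}$ onto $E$ and $E$ onto $\{x=a-1\}$. Its indeterminate points are $(1,1)$ and $(0,\infty)$. It contracts only $\{y=1\}$ and $\{xy=1\}$, to $(a,\infty)$ and $(a-1,-1)$ respectively. The orbit of $(a,\infty)$ was described above. The orbit of $(a-1,-1)$ stays $p$-integral and congruent to $(-1,-1)$ modulo $p$. So no contracted curve reaches an indeterminate point. By \cite{DF} this implies $(f^n)^*=(f^*)^n$, and $\halg(f)$ is the logarithm of the spectral radius of $f^*$. Writing $H_x$ and $H_y$ for the classes of $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$, we have
\[
f^*H_x=H_x+H_y,\qquad f^*H_y=H_x+H_y-E,\qquad f^*E=H_x .
\]
The characteristic polynomial is $(t-1)(t^2-t-1)$.
\end{proof}

\section{Conclusion and Discussion}

We compared the degrees of a birational map with the degrees of the images of its indeterminate points. The comparison uses logarithmic forms, and it requires neither a space of initial conditions nor the multiplicities in singularity patterns. It gives the following results in every dimension.
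\begin{enumerate}
\item The entropy proposed in \cite{W}, taken with a logarithm and over the whole indeterminate set, exists. It is the algebraic entropy of a canonical factor of $f^{-1}$ (Theorem \ref{thm:total}).
\item One wandering hypersurface decides whether its factor has zero algebraic entropy (Theorem \ref{thm:single}). For a primitive map, it therefore decides integrability of the map itself in the sense of algebraic entropy.
\item For each factor, only finitely many of the orbits attached to it fail to give its exact entropy, and they obey a defect relation (Theorem \ref{thm:defect}).
\end{enumerate}
An indeterminate point whose images do not wander gives no such information, as the H\'enon map shows.

One question remains open. Theorem \ref{thm:defect} proves $h(H)=h(L_H)$ for every wandering $H$ when $(q-1)b_{L_H}\le1$, in particular whenever $b=0$. In general it leaves room for finitely many slower orbits attached to each factor. We know no example of such an orbit, and we have not proved that none exists.

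\end{document}
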